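\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\fd}{\dim_{\mathrm F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\spt}{\operatorname{supp}}
\newcommand{\wh}{\widehat}

\title{On pinned distances and the Fourier spectrum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fraser and Pham which bounds the size of pinned distance sets in terms of the Fourier spectra of two measures. The proof uses one explicit probability density and one application of H\"older's inequality. It treats both regimes of their theorem at once and gives a better exponent in the second. In particular, for $d\ge 4$ and $0\le\theta\le 1/2$, a measure on $\Rd$ whose Fourier spectrum at $\theta$ is at least $(2+d\theta)/(1+2\theta)$ has pinned distance sets of full dimension at almost every pin. This removes the flat branch $\sqrt d$ from their threshold.

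\medskip
\noindent\emph{Mathematics Subject Classification 2020}. primary: 28A80, 42B10; secondary: 28A75, 28A78.

\noindent\emph{Key words and phrases}: pinned distance set, Fourier spectrum, Fourier dimension, Hausdorff dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Pinned distances and summary of results}

For $E,F\subseteq\Rd$ and a \emph{pin} $x\in\Rd$, put
\[
D(E,F)=\{|y-z|:y\in E,\ z\in F\},\qquad D_x(F)=D(\{x\},F).
\]
Falconer \cite{Falconer} asked how the size of $D(E,E)$ is governed by the Hausdorff dimension of $E$. His conjecture, that a compact set of dimension greater than $d/2$ determines a set of distances of positive length, was recently proved in \cite{OpenAI}; see also \cite{BIY,ILLLR}. Lattice examples rule out any smaller threshold for general sets.

Fraser and Pham \cite{FP} showed that Fourier decay allows one to go far below $d/2$. For instance, Fourier dimension $2$ is enough for a distance set of full dimension, whatever the value of $d$. Their main theorem, recalled as Theorem~\ref{thm:FP} below, is a pinned estimate for a pair of measures.

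The purpose of this note is to prove that theorem simply. Our {\bf main Theorem~\ref{thm:main}} contains it, with one formula in place of two regimes, and improves it in the second regime. The resulting threshold for full dimension is given in {\bf Corollary~\ref{cor:threshold}}. The whole proof is in Section~\ref{sec:proof}, and it uses no result from \cite{FP}.

\subsection{Energies, the Fourier spectrum and previous work}

Let $\mu$ be a Borel probability measure on $\Rd$, and let $\wh\mu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$. For $s\ge0$ and $\theta\in[0,1]$, define
\begin{equation}\label{eq:J}
\J_{s,\theta}(\mu)=\Big\|\,|\xi|^{(s-d\theta)/2}\,\wh\mu(\xi)\Big\|_{L^{2/\theta}(\Rd)}^2 ,
\end{equation}
with the supremum norm when $\theta=0$. Thus, for $\theta>0$,
\[
\J_{s,\theta}(\mu)^{1/\theta}=\int|\wh\mu(\xi)|^{2/\theta}|\xi|^{s/\theta-d}\,d\xi .
\]
The \emph{Fourier spectrum}, due to Fraser \cite{Fraser}, is
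\[
\fd^\theta\mu=\sup\{s\ge0:\J_{s,\theta}(\mu)<\infty\},
\]
where $\sup\emptyset=0$. It equals the Fourier dimension $\fd\mu$ at $\theta=0$ and the Sobolev dimension at $\theta=1$. We have $\J_{s,\theta}(\mu)<\infty$ for every $0<s<\fd^\theta\mu$, because $|\wh\mu|\le1$ controls the region $|\xi|\le 1$ and the weight increases with $s$ elsewhere.

Besides Fubini, H\"older and Plancherel, the proof needs only the following textbook facts; see \cite[Chapters 2 and 3]{Mattila}. We write $\cL^1$ for Lebesgue measure on $\R$.
\begin{itemize}
\item[(F1)] Let $\nu$ be a compactly supported probability measure on $\R$ such that $\int|\wh\nu(\tau)|^2|\tau|^{t-1}\,d\tau$ is finite. If $0<t<1$, then $\hd\spt\nu\ge t$. If $t=1$, then $\nu$ has an $L^2$ density, and so $\cL^1(\spt\nu)>0$.
\item[(F2)] For $0<\gamma<d$ there is $c_{d,\gamma}>0$ such that, for every Schwartz function $f$ on $\Rd$,
\[
\int f(\xi)|\xi|^{-\gamma}\,d\xi=c_{d,\gamma}\int\wh f(x)|x|^{\gamma-d}\,dx .
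\]
\end{itemize}

The use of Fourier decay in the distance problem goes back to Mattila \cite{Mattila87}, who settled the case of Salem sets. Fraser \cite[Section 7]{Fraser} extended this approach to the Fourier spectrum. The result that concerns us is the following.

\begin{theorem}[\cite{FP}, Thm.~2.1]\label{thm:FP}
Let $d\ge2$, let $\mu_1,\mu_2$ be compactly supported probability measures on $\Rd$, and let $\theta_1,\theta_2\in[0,1]$. Set
\begin{equation}\label{eq:ua}
u=\fd^{\theta_1}\mu_1,\qquad
a=\min\left\{\frac d2,\ \fd^{\theta_2}\mu_2,\ \frac{\fd^{\theta_2}\mu_2}{2\theta_2}\right\},
\end{equation}
where the last entry is omitted if $\theta_2=0$. Suppose that $u\le d$, and put
\[
\beta(u)=\begin{cases}(u+2\theta_1a-d\theta_1)/2,&0\le u<d\theta_1,\\ ua/d,&d\theta_1\le u\le d.\end{cases}
\]
Then, for $\mu_1$-almost all $x$, the set $D_x(\spt\mu_2)$ has Hausdorff dimension at least $\min\{1,\beta(u)\}$, and it has positive Lebesgue measure if $\beta(u)>1$. The same holds for $D(\spt\mu_1,\spt\mu_2)$.
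\end{theorem}

We know of no proof other than the original one. The later work \cite{PSX} on pinned simplices in Salem sets uses a related argument, but under pointwise Fourier decay.

Our proof keeps the framework of \cite{FP}. We estimate the same average $A(\tau)$, defined in \eqref{eq:A}, and we also use the $L^4$ norm of $\wh{\mu_2}$ and H\"older's inequality. Expanding a square and discarding the quadratic phase is the method of \cite[Lemma 6.1]{FP} for $\theta_1=0$, and is akin to Tomas's restriction argument \cite{Tomas}. Inserting a bump function at the dual scale is a standard form of the uncertainty principle; see \cite{Wolff}.

The simplification comes from two changes. First, Fraser and Pham estimate weighted norms of an oscillatory function $\wh{f_\tau}$. We work instead with a positive, compactly supported function $h$ whose Fourier transform is explicit. Their duality and approximation argument \cite[Lemma 5.3]{FP} is then unnecessary, and Plancherel's theorem replaces their fourfold kernel estimate \cite[Lemma 5.4]{FP}. Second, they interpolate with an $L^1$ bound which does not decay in $\tau$. We use a weighted $L^1$ bound which decays at the same rate as $\|h\|_2$. A single inequality then covers every $u$ and $\theta_1$, with no change of the parameter $\theta_1$ \cite[Lemma 5.7]{FP}, no division into regimes and no continuity argument at $\theta_1=0$. This second change is also the source of the better exponent.

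\section{Main results}\label{sec:results}

We begin with the general estimate and then draw its consequences.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $\mu_1,\mu_2$ be compactly supported probability measures on $\Rd$, and let $\theta_1,\theta_2\in[0,1]$. With $u$ and $a$ as in \eqref{eq:ua}, put
\[
\beta^*=\min\left\{a,\ \frac{u+2\theta_1a-d\theta_1}{2}\right\}.
\]
Then, for $\mu_1$-almost all $x$,
\[
\hd D_x(\spt\mu_2)\ge\min\{1,\beta^*\},
\]
and $\cL^1\big(D_x(\spt\mu_2)\big)>0$ if $\beta^*>1$. The same conclusions hold for $D(\spt\mu_1,\spt\mu_2)$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. To recover Theorem~\ref{thm:FP}, it suffices to check that $\beta^*\ge\beta(u)$.

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
In both regimes $\beta(u)\le a$. In the first regime, $\beta(u)$ equals the second entry of $\beta^*$. In the second regime,
\[
\frac{u+2\theta_1a-d\theta_1}{2}-\frac{ua}{d}=(u-d\theta_1)\Big(\frac12-\frac ad\Big)\ge0 .\qedhere
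\]
\end{proof}

The same identity shows that $\beta^*>\beta(u)$ whenever $d\theta_1<u<d$ and $0<a<d/2$. For a single measure we obtain the following threshold.

\begin{corollary}\label{cor:threshold}
Let $d\ge4$, let $\mu$ be a compactly supported probability measure on $\Rd$, and define
\[
T^*_d(\theta)=\begin{cases}\dfrac{2+d\theta}{1+2\theta},&0\le\theta\le\dfrac12,\\[2ex] 1+\dfrac{d\theta}{2},&\dfrac12\le\theta\le1.\end{cases}
\]
If $\fd^\theta\mu\ge T_d^*(\theta)$ for some $\theta\in[0,1]$, then $\hd D_x(\spt\mu)=1$ for $\mu$-almost all $x$. If the inequality is strict, then $\cL^1(D_x(\spt\mu))>0$ for $\mu$-almost all $x$.
\end{corollary}

\begin{proof}
Take $\mu_1=\mu_2=\mu$ and $\theta_1=\theta_2=\theta$. When $\fd^\theta\mu=T_d^*(\theta)$, we have $a=T_d^*(\theta)/\max\{1,2\theta\}\in(1,d/2]$, and the second entry of $\beta^*$ equals $1$. A larger value of $\fd^\theta\mu$ does not decrease $a$ and strictly increases the second entry.
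\end{proof}

\begin{remark}
The threshold in \cite[Corollary 2.8]{FP} is $\min\{2+d\theta,\sqrt d\}$ for $\theta<d^{-1/2}$, and $T_d^*(\theta)$ otherwise. Ours is strictly smaller when $d\ge5$ and $0<\theta<d^{-1/2}$. This confirms the expectation in \cite[Section 4]{FP} that the flat branch $\sqrt d$ can be removed. It does not reach the threshold $1+(d/2-1)\theta$ conjectured there.
\end{remark}

\begin{remark}
For a single measure with $s=\fd^\theta\mu$ we have $a\ge\min\{d/2,s/2\}$, and hence $\beta^*\ge\min\{d/2,(s-d\theta)/2\}$. So, for $d\ge3$, Theorem~\ref{thm:main} also contains \cite[Theorem 2.4]{FP}, which has a separate proof in that paper.
\end{remark}

\section{A sharpness example}\label{sec:example}

This section is not needed for the proof. The spheres in orthogonal subspaces from \cite[Proposition 3.1]{FP} show that no positive constant can be added to the second entry of $\beta^*$. The next example shows that the first entry is attained and cannot be omitted.

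\begin{proposition}
Let $d\ge3$ and $0<s<1$. There are compactly supported probability measures $\mu_1,\mu_2$ on $\Rd$ such that, with $\theta_1=\theta_2=0$, we have $u=d-1$, $\beta^*=a=s$ and
\[
\hd D_x(\spt\mu_2)=s\qquad\text{for $\mu_1$-almost all }x.
\]
\end{proposition}

\begin{proof}
Let $\mu_1$ be normalised surface measure on the unit sphere, so that $u=d-1\ge2$. Let $\mu_2$ be the image, under Brownian motion in $\Rd$, of the natural measure on a self-similar Cantor set of dimension $s/2$ in $[0,1]$. Almost surely $\fd\mu_2=\hd\spt\mu_2=s$; see \cite[Chapter 17]{Kahane}. Hence $\beta^*=a=s$, and Theorem~\ref{thm:main} gives the lower bound. The upper bound holds because $y\mapsto|x-y|$ is Lipschitz.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\noindent\textbf{Notation.}
Let $\nu_x$ be the image of $\mu_2$ under $y\mapsto\frac12|x-y|^2$, and set
\begin{equation}\label{eq:A}
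A(\tau)=\int|\wh{\nu_x}(\tau)|^2\,d\mu_1(x),\qquad\tau\in\R .
\end{equation}
This function is even and bounded by $1$. Fix $R\ge1$ such that both supports lie in $B(0,R)$. Fix also a smooth, even probability density $\phi$ supported in $B(0,1/(6R))$. Then
\begin{equation}\label{eq:phi}
\wh\phi(x)=\int\cos(2\pi x\cdot v)\,\phi(v)\,dv\ge\frac12\qquad\text{for }|x|\le R.
\end{equation}
Constants implicit in $\lesssim$ may depend on the measures, the exponents and $\phi$, but not on $\tau$.

The first lemma is the only place where $\theta_2$ appears. It also follows from the monotonicity and concavity of the spectrum \cite[Theorem 1.1]{Fraser} (compare \cite[Lemma 5.5]{FP}), but a direct proof is short.

\begin{lemma}\label{lem:energies}
If $0<\gamma<a$, then $\J_{\gamma,1}(\mu_2)$ and $\J_{\gamma,1/2}(\mu_2)$ are finite.
\end{lemma}

\begin{proof}
We must show that $|\wh{\mu_2}(\xi)|^p|\xi|^{p\gamma/2-d}$ is integrable for $p=2$ and $p=4$. This is clear on $|\xi|\le1$. Put $\lambda=1/\max\{1,2\theta_2\}$. By the definition of $a$, there is $s<\fd^{\theta_2}\mu_2$ with $\gamma<\lambda s$. Let $G(\xi)=|\wh{\mu_2}(\xi)|\,|\xi|^{s/2}$. Since $|\wh{\mu_2}|\le|\wh{\mu_2}|^\lambda$,
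\[
|\wh{\mu_2}(\xi)|^p|\xi|^{p\gamma/2-d}\le G(\xi)^{p\lambda}\,|\xi|^{-d-p(\lambda s-\gamma)/2}.
\]
If $\theta_2=0$, then $G$ is bounded. Otherwise $p\lambda\le2/\theta_2$, so $G^{p\lambda}\le1+G^{2/\theta_2}$, and $\int G^{2/\theta_2}|\xi|^{-d}\,d\xi=\J_{s,\theta_2}(\mu_2)^{1/\theta_2}<\infty$. Either way, the right-hand side is integrable on $|\xi|>1$.
\end{proof}

Next comes the decay estimate for $A$.

\begin{proposition}\label{prop:decay}
Let $\theta\in[0,1]$ and $0<\sigma<\gamma<d/2$, and put $w=2\sigma+\theta(d-2\gamma)$. If $\J_{w,\theta}(\mu_1)$, $\J_{\gamma,1}(\mu_2)$ and $\J_{\gamma,1/2}(\mu_2)$ are finite, then
\[
A(\tau)\lesssim\tau^{-\sigma}\qquad\text{for }\tau\ge1 .
\]
\end{proposition}

\begin{proof}
Fix $\tau\ge1$ and define
\[
h(\xi)=\iint\phi\big(\xi-\tau(z-y)\big)\,d\mu_2(y)\,d\mu_2(z).
\]
This is a smooth probability density supported in $B(0,3R\tau)$, and $\wh h(x)=\wh\phi(x)\,|\wh{\mu_2}(\tau x)|^2$.

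Expanding the squares gives
\[
|\wh{\nu_x}(\tau)|^2=\iint e^{\pi i\tau(|z|^2-|y|^2)}\,e^{-2\pi i x\cdot\tau(z-y)}\,d\mu_2(y)\,d\mu_2(z).
\]
Multiply by $\wh\phi(x)=\int e^{-2\pi ix\cdot v}\phi(v)\,dv$ and integrate against $\mu_1$. By \eqref{eq:phi} and Fubini's theorem,
\begin{align}
\tfrac12A(\tau)
&\le\iiint e^{\pi i\tau(|z|^2-|y|^2)}\,\wh{\mu_1}\big(\tau(z-y)+v\big)\,\phi(v)\,dv\,d\mu_2(y)\,d\mu_2(z)\notag\\
&\le\int|\wh{\mu_1}(\xi)|\,h(\xi)\,d\xi. \label{eq:majorant}
\end{align}

We need two bounds for $h$. Since $\wh\phi$ is a Schwartz function and $2\gamma<d$, we have $|\wh\phi(x)|^2\lesssim|x|^{2\gamma-d}$. Plancherel's theorem and scaling therefore give
\begin{equation}\label{eq:L2}
\|h\|_2\lesssim\Big(\int|\wh{\mu_2}(\tau x)|^4|x|^{2\gamma-d}\,dx\Big)^{1/2}=\tau^{-\gamma}\J_{\gamma,1/2}(\mu_2).
\end{equation}
Similarly, (F2) and $|\wh\phi|\le1$ give
\begin{equation}\label{eq:L1}
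\int h(\xi)|\xi|^{-\gamma}\,d\xi\lesssim\int|\wh{\mu_2}(\tau x)|^2|x|^{\gamma-d}\,dx=\tau^{-\gamma}\J_{\gamma,1}(\mu_2).
\end{equation}

On the support of $h$ we have $1\lesssim(\tau/|\xi|)^{\gamma-\sigma}$. Insert this factor in \eqref{eq:majorant} and apply H\"older's inequality with exponents $2/\theta$, $2/\theta$ and $1/(1-\theta)$, omitting any factor raised to the power $0$:
\begin{align*}
A(\tau)&\lesssim\tau^{\gamma-\sigma}\int\Big(|\xi|^{\sigma-\theta\gamma}|\wh{\mu_1}(\xi)|\Big)\,h(\xi)^{\theta}\,\Big(h(\xi)|\xi|^{-\gamma}\Big)^{1-\theta}d\xi\\
&\le\tau^{\gamma-\sigma}\,\J_{w,\theta}(\mu_1)^{1/2}\;\|h\|_2^{\theta}\,\Big(\int h(\xi)|\xi|^{-\gamma}\,d\xi\Big)^{1-\theta}.
\end{align*}
Here we used \eqref{eq:J} and $\sigma-\theta\gamma=(w-d\theta)/2$. By \eqref{eq:L2} and \eqref{eq:L1}, the last line is $\lesssim\tau^{\gamma-\sigma}\tau^{-\gamma}=\tau^{-\sigma}$.
\end{proof}

It remains to choose the exponents.

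\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\beta^*>0$. Let $0<t<\sigma<\beta^*$. The inequality $\sigma<\beta^*$ says that $\sigma<a$ and $2\sigma+\theta_1(d-2a)<u$. So, for $\gamma\in(\sigma,a)$ close enough to $a$,
\[
0<w:=2\sigma+\theta_1(d-2\gamma)<u ,
\]
and hence $\J_{w,\theta_1}(\mu_1)<\infty$. Lemma~\ref{lem:energies} and Proposition~\ref{prop:decay} give $A(\tau)\lesssim(1+|\tau|)^{-\sigma}$ on $\R$. By Tonelli's theorem,
\[
\iint|\wh{\nu_x}(\tau)|^2|\tau|^{t-1}\,d\tau\,d\mu_1(x)=\int A(\tau)|\tau|^{t-1}\,d\tau<\infty ,
\]
so the inner integral is finite for $\mu_1$-almost all $x$.

Apply (F1) along a sequence $t\uparrow\min\{1,\beta^*\}$, and also with $t=1$ if $\beta^*>1$. For $\mu_1$-almost all $x$, this gives $\hd\spt\nu_x\ge\min\{1,\beta^*\}$, and $\cL^1(\spt\nu_x)>0$ if $\beta^*>1$. Both conclusions pass to the compact set $D_x(\spt\mu_2)$, because $\spt\nu_x$ is its image under the locally Lipschitz map $r\mapsto r^2/2$. They then pass to $D(\spt\mu_1,\spt\mu_2)$, which contains $D_x(\spt\mu_2)$ for every $x\in\spt\mu_1$.
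\end{proof}

\end{document}
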